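\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbf E}\newcommand{\bG}{\mathbf G}\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sM}{\mathsf M}\newcommand{\sv}{\mathsf v}\newcommand{\sr}{\mathsf r}
\newcommand{\fS}{\mathfrak S}\newcommand{\cM}{\mathcal M}\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\el}{\varepsilon_{\mathrm{lo}}}\newcommand{\es}{\varepsilon_{\mathrm{sh}}}
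\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\St}{\mathrm{St}}\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\bx}{\boxtimes}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title[Exceptional theta correspondence over finite fields]
{Generic bimodule and exceptional theta correspondence over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We restrict the minimal representation of a finite group of type $E_6$, ${}^2E_6$, $E_7$ or $E_8$, in characteristic $p>3$, to the dual pair $G_2\times G'$, where $G'$ is $\mathrm{PGL}_3$, $\mathrm{PGU}_3$, $\mathrm{PGSp}_6$ or $F_4$. We show that its Deligne--Lusztig multiplicities are governed by one explicit bimodule over the two Weyl groups, which is independent of the field. As an application, we determine the theta lift of every irreducible representation of $G_2(\FF_q)$. In particular, the correspondence for $G_2\times F_4$ is multiplicity free, and on the largest unipotent families it is given by induction from $\fS_3$ to $\fS_4$. For these pairs this completes the work of Gan, who determined the correspondence of generic representations.
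\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Throughout, $q$ is a power of a prime $p>3$. Algebraic groups over $\FF_q$ are written in boldface, $F$ is the Frobenius map, and $K:=\bK^F$. On the character lattice $X(\bS)$ of a torus, $F$ acts as $q\,w_{\bS}$ with $w_\bS$ of finite order. Put $\widehat\bS:=X(\bS)\otimes(\QQ/\ZZ)_{p'}$. As in \cite[\S5]{DL}, we identify $\Irr(S)$ with $\widehat\bS^F$. A character and its composite with a norm map then give the same point of $\widehat\bS$.

\subsection{}\label{cases}
Let $J$ be the Jordan algebra of $3\times3$ Hermitian matrices over a composition algebra $C$ of dimension $a\in\{2,4,8\}$ over $\FF_q$, and let $J_0$ be its trace zero part. Let $\bG$ be the group of type $G_2$, let $V_7$ be its $7$-dimensional module, and put $\bG':=\Aut(J)^\circ$. The construction of Tits embeds $\bG\times\bG'$ in an adjoint group $\bE$ with Lie algebra
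\begin{equation}\label{tits}
\mathfrak e=\mathfrak g\oplus\mathfrak g'\oplus (V_7\otimes J_0).
\end{equation}
There are four cases, named after the type of $\bE$:
\begin{itemize}
\item[$(E_6)$] $C=\FF_q\times\FF_q$ and $\bG'=\mathrm{PGL}_3$;
\item[$({}^2E_6)$] $C=\FF_{q^2}$ and $\bG'=\mathrm{PGU}_3$;
\item[$(E_7)$] $C$ is the quaternion algebra and $\bG'=\mathrm{PGSp}_6$;
\item[$(E_8)$] $C$ is the octonion algebra and $\bG'=F_4$.
\end{itemize}

Let $\Pi$ be the minimal representation of $E$, that is, the unipotent representation attached to the reflection representation of the absolute Weyl group. For $\pi\in\Irr(G)$ put $\Theta(\pi):=\Hom_G(\pi,\Pi)$, so that
\[
\Pi|_{G\times G'}=\bigoplus_{\pi}\pi\bx\Theta(\pi).
\]
The problem of computing $\Theta$ was taken up by Gan \cite{Gan}, who determined the correspondence of generic representations. To our knowledge, the full decomposition has remained open, in contrast with the case of classical dual pairs (see the survey \cite{Au}). We determine it for every $q$ as above.

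\subsection{}\label{module}
Let $\bT\subset\bG$ and $\bT'\subset\bG'$ be $F$-stable maximal tori, with character lattices $X,X'$, Weyl groups $W,W'$ and sets of short roots $\Delta,\Delta'$. In type $A_2$ all roots count as short. Let $\widetilde W'$ be the automorphism group of the root system of $\bG'$. It is $W'\times\{\pm1\}$ in type $A_2$, and $W'$ otherwise.

The irreducible characters of $W$ are $1$, $\sgn$, $\el$, $\es$, $\phi_{2,1}$ and $\phi_{2,2}$. Here $\phi_{2,1}$ is the reflection character, and $\el$ (resp.\ $\es$) is the linear character which is $-1$ on the reflections in long (resp.\ short) roots and $1$ on the other reflections. Let $\sv$ be the reflection representation of $\widetilde W'$. The relation ``proportional or orthogonal'' divides $\Delta'$ into three classes, and this gives a surjection $\widetilde W'\to\fS_3$. Let $\sr$ and $\eta$ be the pull-backs of the $2$-dimensional representation and of the sign character.

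A \emph{link of rank $1$} is a subset $\{\pm(\alpha,\mu)\}$ of $\Delta\times\Delta'$. A \emph{link of rank $2$} is a subset $\{(\alpha,\gamma\alpha)\mid\alpha\in\Delta\}$, where $\gamma\colon X\to X'$ is an injective homomorphism with $\gamma(\Delta)\subset\Delta'$; we identify it with $\gamma$. Let $\Lambda_k$ be the set of links of rank $k$. Define the $W\times\widetilde W'$-module $\sM:=\sM_0\oplus\sM_1\oplus\sM_2$ by
\[
\sM_0:=\phi_{2,1}\bx1+1\bx\sv+\es\bx\sr,\qquad
\sM_1:=\CC[\Lambda_1],\qquad
\sM_2:=(\el\bx1)\otimes\CC[\Lambda_2].
\]
A link $\Gamma$ spans a direct summand of $X\oplus X'$. This is the character lattice of a quotient torus $\bS_\Gamma$ of $\bT\times\bT'$. For $0\ne z\in\widehat\bT\times\widehat\bT'$, let $\sM(z)\subset\sM_1\oplus\sM_2$ be the span of the links $\Gamma$ with $z\in\widehat\bS_\Gamma$. Put $\sM(0):=\sM$.

\begin{thm}\label{main}
For all $\bT,\bT'$ as above and all $\theta\in\Irr(T)$, $\theta'\in\Irr(T')$,
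\[
\big\langle \Pi,\;R_\bT(\theta)\bx R_{\bT'}(\theta')\big\rangle_{G\times G'}
=\tr\big((w_\bT,w_{\bT'})\mid\sM(\theta,\theta')\big).
\]
\end{thm}

This is proved in Section~\ref{sec:generic}. For classical dual pairs the corresponding formula goes back to Srinivasan \cite{Sr}.

\subsection{}
We first describe the lifts of the non-unipotent representations. Let $0\neq s\in\widehat\bT$ have $F$-stable $W$-orbit, and let $\cE(G,s)$ be its Lusztig series. The stabilizer of $s$ is a product $W(s)=W_1\times W_2$. Here $W_1$ is generated by long reflections and has order at most $2$, and $W_2$ is generated by short reflections. If $s'=\gamma(s)$ with $\gamma\in\Lambda_2$, then $W'(s')=W_1'\times W_2$, where $W_2$ is embedded by means of $\gamma$ (see \S\ref{nonunip}).

For $\chi\in\Irr W(s)$, let $\pi(s,\chi)\in\cE(G,s)$ be the representation whose Jordan correspondent is the unipotent character labelled by $\chi$. Define $\pi'(s',\chi')$ in the same way, additively in $\chi'$. Factors of type $A$, split or not, are labelled by partitions, and a factor of type $C_3$ is labelled through its principal series.

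Define a character $\vartheta(\chi)$ of $W_1'$ for each $\chi\in\Irr W_1$. If $W_1=1$, put $\vartheta(1):=1$. Otherwise use the following table, where $(3.-)$ is the trivial character and $(2.1)$ is the reflection character.
\[
\begin{array}{c|c|c|c}
&W_1'&\vartheta(1)&\vartheta(\sgn)\\ \hline
(E_6)&1&1+1&1\\
({}^2E_6)&1&0&1\\
(E_7)&\fS_2\times\fS_2&1\bx1+\sgn\bx1+1\bx\sgn&1\bx 1+\sgn\bx\sgn\\
(E_8)&W(C_3)&(3.-)+(2.1)+(-.3)&(3.-)+(1.2)
\end{array}
\]

\begin{thm}\label{thm:nonunip}
For $s\ne0$, $\chi\in\Irr W_1$ and $\lambda\in\Irr W_2$,
\[
\Theta\big(\pi(s,\chi\bx\lambda)\big)=\sum_{s'}\pi'\big(s',\vartheta(\chi)\bx\lambda\big),
\]
where $s'$ runs over the $F$-stable $W'$-orbits in $\{\gamma(s)\mid\gamma\in\Lambda_2\}$.
\end{thm}

In Cases $(E_7)$ and $(E_8)$ there is exactly one such orbit.

\subsection{}\label{unipnotation}
We denote a unipotent principal series representation of a split group by the corresponding character of the Weyl group, and the Steinberg representation by $\St$. Put
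\[
I:=1+\el+\phi_{2,1}+\phi_{2,2},\qquad I':=1+\es+\phi_{2,1}+\phi_{2,2}.
\]
In type $F_4$, let $\phi_9:=\mathrm{Sym}^2\sv-1$, and let $\sr^\dagger$ be the image of $\sr$ under the diagram automorphism of $W'$. Juxtaposition of characters means tensor product. Define a representation $A$ of $G\times G'$ by
\[
\begin{array}{c|l}
(E_6)&(I+1)\bx1+2\,I'\bx\sr+\St\bx\St\\[2pt]
({}^2E_6)&(I-1)\bx1+\St\bx\St\\[2pt]
(E_7)&I\bx\big((3.-)+(1.2)\big)+I'\bx\big((2.1)+(21.-)\big)+1\bx\big((2.1)+(-.3)\big)\\
&\qquad+\,(I'-1+\St)\bx(11.1)+\St\bx\St\\[2pt]
(E_8)&I\bx(1+\phi_9)+I'\bx(\sv+\sr)+(I'+\St)\bx\sv\sr+1\bx\sv\sr^\dagger+\St\bx\eta\sv\sr^\dagger .
\end{array}
\]

For a finite group $\mathfrak G$, let $\cM(\mathfrak G)$ be Lusztig's set of conjugacy classes of pairs $(x,\tau)$ with $x\in\mathfrak G$ and $\tau\in\Irr Z_{\mathfrak G}(x)$. The eight unipotent representations of $G$ other than $1$ and $\St$ form a family $\{\rho_m\mid m\in\cM(\fS_3)\}$. In the split cases, let $\{\rho'_m\mid m\in\cM(\fS_n)\}$ be the family of $G'$ containing $\eta$. Here $n=1,2,4$ in Cases $(E_6),(E_7),(E_8)$, and the labels are fixed in \S\ref{families}. We extend $\rho'_{(x,\tau)}$ additively in $\tau$, and define $j(x,\tau)$ for $(x,\tau)\in\cM(\fS_3)$ as follows.
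\begin{itemize}
\item In Cases $(E_6)$ and $(E_7)$, it is $\rho'_{(x,\,\mathrm{Res}\,\tau)}$ if $x\in\fS_n\subset\fS_3$, and $0$ if $x$ has no conjugate in $\fS_n$.
\item In Case $({}^2E_6)$, it is $\St$ if $x$ is a transposition, and $0$ otherwise.
\item In Case $(E_8)$, it is $\rho'_{(x,\,\Ind\tau)}$, with induction from $Z_{\fS_3}(x)$ to $Z_{\fS_4}(x)$.
\end{itemize}

\begin{thm}\label{thm:unip}
Writing a bar for the complex conjugate, we have
\[
\sum_{\pi\ \mathrm{unipotent}}\pi\bx\Theta(\pi)=A+\sum_{m\in\cM(\fS_3)}\overline{\rho_m}\bx j(m).
\]
\end{thm}

Theorems~\ref{thm:nonunip} and~\ref{thm:unip} cover all of $\Irr(G)$. They are deduced from the results of Section~\ref{sec:generic} in Section~\ref{sec:decomp}, together with the following consequences.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(a)] The restriction $\Pi|_{G\times G'}$ is multiplicity free in Cases $({}^2E_6)$ and $(E_8)$. In Case $(E_7)$ the only repeated constituent is $1\bx(2.1)$, which occurs twice. In Case $(E_6)$ all multiplicities are at most $2$.
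\item[(b)] In Case $(E_8)$, $\Theta(\pi)\neq0$ for all $\pi$. In Case $(E_7)$, $\Theta(\pi)=0$ exactly for the two non-real cuspidal unipotent representations.
\item[(c)] In the split cases, let $B\subset G$ and $B'\subset G'$ be Borel subgroups. Under Tits' deformation, the module $\Pi^{B\times B'}$ over the product of the two Iwahori--Hecke algebras corresponds to the $W\times W'$-module $\sM$.
\end{enumerate}
\end{cor}

\subsection{}
Corollary~\ref{cor}(c) is modelled on a theorem of Ma, Qiu and Zou \cite{MQZ}, who treat classical dual pairs. They describe a Jacquet module of the Weil representation by Kudla's filtration and interpolate its structure over the fields $\FF_{q^m}$ in the variable $\nu=q^m$. At $\nu=1$ they find a sum of sign-twisted permutation modules of Weyl groups, and $\sM$ is the exceptional counterpart of that sum.

We have no explicit formulas for the Hecke operators; we interpolate traces. In Section~\ref{sec:jacquet}, specialization at $\nu=1$ turns a Jacquet module computation into the matching of Lusztig series. In Section~\ref{sec:generic}, this matching gives a character identity for large $\nu$, which we specialize at $\nu=q$. Varying the field in order to compute Deligne--Lusztig multiplicities is also the method of Reeder \cite{Re}. Recovering a theta correspondence from its uniform projection by positivity follows Pan \cite{Pan}.

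\section{Preliminary: Reflection character, roots, and families}

We collect the facts about Deligne--Lusztig characters and root systems that will be used.

\subsection{The reflection character}\label{refl}
Let $\bK$ be connected reductive. Let $f=(f_\bS)$ be a $K$-invariant family of functions on the groups $S$, where $\bS$ runs over the $F$-stable maximal tori. Put
\[
R(f):=\sum_{(\bS)}|W_\bK(\bS)^F|^{-1}R_\bS(f_\bS),
\]
the sum being over $K$-conjugacy classes of tori. Let $s\in K$ be semisimple, let $\bZ:=Z_\bK(s)^\circ$, and let $Q^\bZ_\bS$ denote the Green functions of $\bZ$. The character formula and the orthogonality relations \cite[4.2, 6.8]{DL} give ${}^*R_\bS R(f)=f_\bS$ and
\begin{align}
R(f)(su)&=\sum_{(\bS)\subset\bZ}|W_\bZ(\bS)^F|^{-1}f_\bS(s)\,Q^\bZ_\bS(u),\label{charformula}\\
({}^*R_\bS\chi)(s)&=\frac{|S|}{|Z|}\sum_{u}Q_\bS^\bZ(u)\,\chi(su)\qquad(s\in S).\label{resformula}
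\end{align}
Here $u\in Z$ is unipotent and $\chi$ is any class function on $K$.

The \emph{reflection character} $\varrho_\bK$ is $R(f)$ for the constant functions $f_\bS=\tr w_\bS$. It has the following properties.
\begin{enumerate}
\item[(a)] $\varrho_\bK(su)=\varrho_\bZ(u)$, by \eqref{charformula}.
\item[(b)] $\varrho_\bK$ is the sum of the constant $\tr w_{Z(\bK)^\circ}$ and of the reflection characters of the $F$-stable simple factors of the adjoint group. This follows from $R(1)=1$.
\item[(c)] Let $\bK$ be simple and simply laced. The reflection representation of its Weyl group is alone in its family, so $\pm\varrho_\bK$ is irreducible \cite[4.23]{L84}. The sign is $+$ for split groups and for all forms of $D_4$ and $E_6$, since the degree is positive. In particular $\Pi=\varrho_\bE$. If $\bK$ is split with exponents $m_i$, then $\varrho_\bK(1)=\sum_iq^{m_i}$, and the Harish-Chandra restriction of $\varrho_\bK$ to a Levi subgroup $\bM$ is $\varrho_\bM$.
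\item[(d)] In type $A_1$, $\varrho_\bK$ is $q$ at $1$ and $0$ at the other unipotent elements. In type $A_2$, it is $q+eq^2$ at $1$ and $q$ at root elements. Here $e=1$ for the split form and $e=-1$ for the unitary form.
\end{enumerate}

\subsection{Varying the field}\label{vary}
An \emph{exponential sum} is a function $m\mapsto\sum_ic_i\lambda_i^m$, with all $\lambda_i\neq0$, on an arithmetic progression in $\ZZ$. If it vanishes for all large $m$, then it vanishes on the whole progression.

We use the following theorem of Lusztig \cite{L90} and Shoji \cite[Theorem 5.5]{Sh}, valid for all $p$ and $q$. Let $\bS\subset\bK$ be an $F$-stable maximal torus. Consider the Grothendieck--Springer complex on $\bK$, whose stalk at $x$ is the cohomology of the variety $\mathcal B^x$ of Borel subgroups containing $x$. It has an equivariant Weil structure whose trace function over $\FF_{q^m}$ is the character $R_\bS(1)$ of $\bK^{F^m}$, for every $m\ge1$. In particular, the Green functions over all the fields $\FF_{q^m}$ come from a single complex.

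The twisting operator on class functions is defined by $(\Sh\,\chi)(y^{-1}F(y))=\chi(F(y)y^{-1})$. It commutes with restriction to connected $F$-stable subgroups. It twists the class of $x$ by the element $x$ of its own centralizer, and $x$ acts trivially on $\mathcal B^x$. Hence $\Sh$ fixes each $R_\bS(1)$, and so it fixes $\varrho_\bK$.

\subsection{Roots}\label{roots}
The weights of $V_7$ are $\Delta$ and $0$, each once. The weights of $J_0$ are $\Delta'$, each once, and $0$ twice. By \eqref{tits}, $\bT_E:=Z_\bE(\bT\bT')$ is a maximal torus of $\bE$. Each $(\alpha,\mu)\in\Delta\times\Delta'$ is the restriction of exactly one root of $\bE$, which we also denote by $(\alpha,\mu)$. All other roots belong to $\bL:=Z_\bE(\bT')$ or to $\bL':=Z_\bE(\bT)$.

The group $\bL$ has type $D_4$, and $\bG$ is its folding by triality. The group $\bL'$ has type $A_2\times A_2$, $A_5$ or $E_6$, and $\bG'$ is its folding by an involution. For $\alpha\in\Delta$, the $\alpha$-weight space of $\bT$ in $\mathfrak e$ is $J$, and the root elements in it are the elements of rank one. The three roots of $\bL$ over $\alpha$ correspond to the three primitive idempotents of $J$ fixed by $\bT'$.

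Give the roots of $\bE$ squared length $2$. There is an orthogonal decomposition $X(\bT_E)_\QQ=X_\QQ\oplus X'_\QQ\oplus X''$ with $\dim X''=2$. By the two foldings,
\begin{equation}\label{lengths}
\text{the components of the root $(\alpha,\mu)$ have squared lengths }\tfrac23,\ 1,\ \tfrac13 .
\end{equation}
The three roots of $\bL$ over $\alpha$ have $X''$-components $\pm(u_1,u_2,u_3)$, where $\sum u_i=0$ and $|u_i|^2=\frac43$. The sign depends on which of the two equilateral triangles in $\Delta$ contains $\alpha$. These triangles are exchanged exactly by the $w\in W$ with $\es(w)=-1$. Therefore
\begin{equation}\label{M0}
\tr w_{\bT_E}=\tr\big((w_\bT,w_{\bT'})\mid\sM_0\big).
\end{equation}

Every link of rank $1$ lies in a link of rank $2$. The group $\widetilde W'$ acts transitively on $\Lambda_2$, which has $12$, $48$ or $192$ elements. Each $\gamma(X)$ is a direct summand of $X'$, so $\gamma\colon\widehat\bT\to\widehat\bT'$ is injective.

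\subsection{Families}\label{families}
We refer to \cite[Chapter 4]{L84} and \cite[Chapter 13]{Ca}. A representation all of whose constituents lie in a family with group $\mathfrak G$ is the same as a $\mathfrak G$-equivariant vector bundle $\cV$ on $\mathfrak G$. Its scalar product with the almost character $R_{(y,\tau)}$ is
\begin{equation}\label{fourier}
\frac1{|Z_{\mathfrak G}(y)|}\sum_{x\in Z_{\mathfrak G}(y)}\tr(y\mid\cV_x)\,\overline{\tau(x)} .
\end{equation}
Thus the Fourier transform exchanges the two variables in the function $(x,y)\mapsto\tr(y\mid \cV_x)$ on commuting pairs. It therefore commutes with restriction to a subgroup of $\mathfrak G$, and with induction. For the groups used here, its matrix is real, symmetric and orthogonal.

For a character $\chi$ of the Weyl group, let $R_\chi$ be $R(f)$ for the constant functions $f_\bS=\chi(w_\bS)$. In a split group, if $\chi$ is irreducible with label $m$, then $R_\chi=R_m$. The remaining almost characters are orthogonal to all uniform functions.

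Write $\epsilon$ for a sign character, $r$ for the $2$-dimensional character of $\fS_3$, and $g_i$ for an $i$-cycle. We use the following labels.
\begin{itemize}
\item In type $G_2$, the characters $\phi_{2,1},\es,\phi_{2,2},\el$ have labels $(1,1),(1,r),(g_2,1),(g_3,1)$.
\item In type $C_3$, the characters $(1.11)$, $\eta=(111.-)$, $(-.21)$ have labels $(1,1),(1,\epsilon),(g_2,1)$.
\item In type $F_4$, let $\phi_{12}$ and $\phi_{16}$ be the irreducible characters of those degrees. Then
\[
\begin{array}{ccccccc}
\phi_{12}&\eta\phi_9&\wedge^2\sv&\eta&\phi_{16}&\eta\sv&\eta\wedge^2\!\sv\\
(1,[4])&(1,[31])&(1,[22])&(1,[211])&(g_2,1)&(g_2,\epsilon'')&(g_3,1),
\end{array}
\]
where $\epsilon''\ne1$ is trivial on $g_2$. The labels $(g_4,1)$ and $((12)(34),1)$ also come from $\Irr W'$.
\end{itemize}
Each of these families has a symmetry of order two preserving the Fourier matrix and the Frobenius eigenvalues. In types $G_2$ and $F_4$ it comes from the diagram automorphism (see \cite{GM}). Our labels agree with Lusztig's up to this symmetry.

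By a theorem of Asai \cite{As}, in types $G_2$ and $F_4$ with $p>3$,
\begin{equation}\label{asai}
\Sh\,R_{(x,\tau)}=\big(\tau(x)/\tau(1)\big)^{\pm1}R_{(x,\tau)},
\end{equation}
where the exponent depends only on the conventions.

\begin{lemma}\label{four}
Let $\{\rho_1,\dots,\rho_4\}$ be a family with four members, where $\rho_1$ is special and $\rho_4$ is not in the principal series.
\begin{enumerate}
\item[(a)] $R_1+R_i=\rho_1+\rho_i$ for $i=2,3$.
\item[(b)] The uniform projection on the span of the family has kernel $\CC(\rho_1-\rho_2-\rho_3+\rho_4)$. Hence a character which omits one of $\rho_1,\rho_4$ and one of $\rho_2,\rho_3$ is the only character with its uniform projection.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{fourier} with $\mathfrak G=\fS_2$.
\end{proof}

\section{Jacquet module and specialization at $1$}\label{sec:jacquet}

In this section we show that $\Theta$ respects Lusztig series. We first compute a Jacquet module for split groups, and then pass to arbitrary tori by interpolation.

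\subsection{The analogue of Kudla's filtration}
The arguments of this subsection follow Magaard--Savin \cite{MS} and Gan \cite{Gan}. All groups and tori in it are split.

\begin{lemma}\label{model}
Let $\bM\bN$ be a maximal parabolic subgroup of a split reductive group $\bK$. Suppose that $(\bK,\bM)$ has type
\[
(E_6,A_5),\ (E_7,D_6),\ (E_8,E_7),\qquad\text{or}\qquad(A_5,A_2\times A_2),\ (D_6,A_5),\ (E_7,E_6).
\]
Let $\Omega$ be the set of characters of $N$ given by the root elements in the dual of $\bN/[\bN,\bN]$. Then, as representations of $MN$,
\[
\varrho_\bK^{[N,N]}\cong\CC[\Omega]\oplus\varrho_\bM .
\]
Here $M$ permutes the basis $\Omega$, and $N$ acts on each basis vector by the corresponding character.
\end{lemma}

\begin{proof}
We may assume that $\bK$ is adjoint. We know that $\varrho_\bK^N=\varrho_\bM$. Let $\delta$ be the simple root in $\bN$. Let $\psi$ be a character of the maximal unipotent subgroup $U_K$ which is non-trivial only on the root subgroup of $\delta$.

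Apply \S\ref{refl}(b),(c) to the Levi subgroups of types $A_1$ and $A_1\times A_1$ containing $\delta$. It follows that the $\psi$-eigenspace is a line, fixed by $\ker\delta$ and by the root subgroups of $\pm\delta'$ for all simple $\delta'\perp\delta$. Together with $U_K\cap M$, these groups generate the stabilizer of $\psi|_N$ in $M$. Hence $\CC[\Omega]$ embeds in $\varrho_\bK^{[N,N]}$.

It remains to count dimensions; in each list let $a=2,4,8$ in order. In the second list $N$ is abelian, and
\[
|\Omega|=(q^{a+1}-1)(q^a+q^{a/2}+1)=\varrho_\bK(1)-\varrho_\bM(1).
\]
In the first list $N$ is a Heisenberg group of order $q^{6a+9}$. Its centre acts non-trivially, and the $q-1$ non-trivial central characters are conjugate. So $\varrho_\bK^{[N,N]}$ has codimension at least $(q-1)q^{3a+4}$. On the other hand,
\[
|\Omega|=(q^{3a/2+2}-1)(q^{a+1}+1)(q^{a/2+1}+1)=\varrho_\bK(1)-\varrho_\bM(1)-(q-1)q^{3a+4}.\qedhere
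\]
\end{proof}

Let $v_\alpha\in V_7$ and $v_\mu\in J_0$ be weight vectors, for $\alpha\in\Delta$ and $\mu\in\Delta'$. Recall that the elements of rank one in $J_0$ have square zero and form the $\bG'$-orbit of $v_\mu$.

\begin{lemma}\label{flags}
Let $\alpha,\beta\in\Delta$ form an angle of $60^\circ$. Suppose that $v_\alpha\otimes x+v_\beta\otimes y$ is a root element of $\mathfrak e$, where $x,y\in J_0$. Then $x$ and $y$ have rank at most one. If they are linearly independent, then the flag $\langle x\rangle\subset\langle x,y\rangle$ is $\bG'$-conjugate to a flag $\langle v_\mu\rangle\subset\langle v_\mu,v_{\mu'}\rangle$, where $\mu,\mu'$ form an angle of $60^\circ$. The stabilizer of such a flag is parabolic.
\end{lemma}

\begin{proof}
The torus $\bT$ scales the two summands independently, and the root elements together with $0$ form a closed cone. This gives the first claim.

For the second, assume $x=v_\mu$. By the same scaling, $v_\beta\otimes y$ is tangent to the cone at $v_\alpha\otimes v_\mu$. So it involves only roots whose scalar product with $(\alpha,\mu)$ is $1$. For a root $(\beta,\mu')$ this forces $(\mu,\mu')>0$, by \eqref{lengths}. The three roots of $\bL$ over $\beta$ have integral scalar products with $(\alpha,\mu)$ which are at least $\frac13-\frac23$ and have sum $1$. Only one of them qualifies, and it cannot occur because $\tr y=0$.

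Thus $y\in\langle v_\mu\rangle\oplus Y$, where $Y$ is spanned by the $a$ vectors $v_{\mu'}$ with $\mu'$ at $60^\circ$ from $\mu$. The component of $y$ in $Y$ is a limit of elements of rank one. Hence it is isotropic for the non-degenerate quadratic form $Y\to\langle v_\mu\rangle$ given by squaring. The Levi subgroup of the stabilizer of $\langle v_\mu\rangle$ acts on $Y$, up to scalars, as $\mathrm{SO}_2$, $\mathrm{SO}_4$ or $\mathrm{Spin}_7$. In each case every isotropic line is conjugate to a weight line.

Finally, the flag is fixed by a Borel subgroup for which $\mu$ is dominant and $\mu-\mu'$ is simple.
\end{proof}

\begin{prop}\label{jacquet}
Let $\bT\bU$ and $\bT'\bU'$ be Borel subgroups of $\bG$ and $\bG'$.
\begin{enumerate}
\item[(a)] If a character $(\theta,\theta')$ of $T\times T'$ occurs in $\Pi^{U\times U'}$, then $\theta'=\gamma(\theta)$ for some $\gamma\in\Lambda_2$.
\item[(b)] In Case $(E_7)$, every $G'$-constituent of $\Pi^U$ lies in a principal series.
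\end{enumerate}
\end{prop}

\begin{proof}
The coroot of the highest root of $\bG$ defines a Heisenberg parabolic subgroup $\bM\bN$ of $\bE$, with $[\bN,\bN]\subset\bG$. Write $U=U_0\,(N\cap G)$, where $U_0$ is the root subgroup of the short simple root.

The characters in $\Omega$ that are trivial on $N\cap G$ are the root elements $v_\alpha\otimes x+v_\beta\otimes y$ of Lemma~\ref{flags}, for a fixed pair $\alpha,\beta$. Call this set $\Omega_1$. We may order $\alpha,\beta$ so that $U_0$ acts by $(x,y)\mapsto(x,y+cx)$.

Next, $\bM$ has a parabolic subgroup with Levi factor $\bL'$ and abelian radical $J$, in which $U_0$ is the line of scalars. Let $\Omega_2$ be the set of elements of rank one in $J_0$, on which $T$ acts through a short root. Two applications of Lemma~\ref{model} give
\begin{equation}\label{kudla}
\Pi^U\cong\CC[U_0\backslash\Omega_1]\oplus\CC[\Omega_2]\oplus\varrho_{\bL'} .
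\end{equation}

By Lemma~\ref{flags} and the Bruhat decomposition, each $U_0\times U'$-orbit in $\Omega_1$ contains an element all of whose weights lie in a single link $\Gamma$. The same holds for each $U'$-orbit in $\Omega_2$. Such an orbit is fixed by the kernel of $T\times T'\to S_\Gamma$. This proves (a) for the first two summands. It also proves (b) for them, since every point of $U_0\backslash\Omega_1$ or $\Omega_2$ is fixed by a conjugate of $U'$.

The torus $T$ acts trivially on $\varrho_{\bL'}$. We show that $T'$ acts trivially on its $U'$-invariants.
\begin{itemize}
\item For type $A_2\times A_2$ this is clear from \S\ref{refl}(b).
\item For type $A_5$, the reflection representation lies in the space of functions on $\mathbb P^5(\FF_q)$. This is a flag variety of $\mathrm{PGSp}_6$, which also finishes the proof of (b).
\item For type $E_6$, apply Lemma~\ref{model} to the Heisenberg parabolic subgroup defined by the highest root of $F_4$. Now $\Omega$ consists of the decomposable vectors in $\wedge^3\FF_q^6$. The characters trivial on the part of the radical inside $F_4$ form the subspace $\omega\wedge\FF_q^6$, where $\omega$ is the symplectic form. This subspace has no non-zero decomposable vector, so we are reduced to type $A_5$.\qedhere
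\end{itemize}
\end{proof}

\subsection{Specialization at $1$}
We return to arbitrary $F$-stable tori, in all four cases.

\begin{prop}\label{support}
If $\langle\Pi,R_\bT(\theta)\bx R_{\bT'}(\theta')\rangle\ne0$, then $\theta'=\gamma(\theta)$ for some $\gamma\in\Lambda_2$.
\end{prop}

\begin{proof}
Put $\bK:=\bG\times\bG'$, $\bS:=\bT\times\bT'$ and $\zeta:=(\theta,\theta')$. Let $\bS\mathbf V$ be a Borel subgroup of $\bK$, and let $\Pi_m$ be the minimal representation of $\bE^{F^m}$. Let $m$ run over the multiples of a sufficiently divisible integer, so that $\bS$ and $\bE$ are split over $\FF_{q^m}$.

For such $m$, the Shintani descent of a unipotent principal series character is the corresponding almost character (\cite[Chapter III]{DM}; see also \cite[Chapters 2--3]{L84}). For $\Pi_m$ this means that there is an operator $F_m$ on $\Pi_m$ such that
\begin{equation}\label{shintani}
\tr\big(z^{-1}F(z)\,F_m\mid\Pi_m\big)=\Pi\big(zF^m(z)^{-1}\big)
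\quad\text{whenever }z\in\bE,\ z^{-1}F(z)\in\bE^{F^m}.
\end{equation}

Let $\mathbf Y:=\{x\in\bK\mid x^{-1}F(x)\in\mathbf V\}$, and put
\[
a_m:=\frac1{|K||S|}\sum_{k\in K,\ t\in S}\Pi(k)\,\zeta(t)\,\#\{x\in\mathbf Y\mid kF^m(x)t=x\}.
\]
By the trace formula, $a_m$ is an exponential sum. Since $\Pi$ is real, its value at $m=0$ is the multiplicity in the statement. Hence $a_m\ne0$ for some $m>0$.

Given $t\in S$, choose $t_1\in\bS^{F^m}$ with norm $t$, and choose $y\in\bS$ with $y^{-1}F(y)=t_1$. Put $z:=xy$. The equation $kF^m(x)t=x$ reads $k=zF^m(z)^{-1}$. Also $z^{-1}F(z)=vt_1$, where $v=y^{-1}x^{-1}F(x)y\in\mathbf V$, and $k\in K$ if and only if $v\in\mathbf V^{F^m}$. Each such $v$ arises from $|K|$ elements $x$. Applying \eqref{shintani} and averaging over $t_1$, we obtain
\[
a_m=|\mathbf V^{F^m}|\,\tr(e_\zeta F_m\mid\Pi_m).
\]
Here $e_\zeta$ is the projector onto the $\mathbf V^{F^m}$-invariant vectors on which $\bS^{F^m}$ acts by $\zeta^{-1}$ composed with the norm. So $e_\zeta\ne0$, and Proposition~\ref{jacquet}(a) over $\FF_{q^m}$ gives the result.
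\end{proof}

\begin{cor}\label{series}
If $\pi\in\cE(G,s)$, then every constituent of $\Theta(\pi)$ lies in $\cE(G',\gamma(s))$ for some $\gamma\in\Lambda_2$. In particular, it is unipotent if and only if $\pi$ is.
\end{cor}

\begin{proof}
The part of the regular character of $G\times G'$ in a given Lusztig series is a positive combination of all members of the series. It is also a combination of the Deligne--Lusztig characters of the series. So if $\Pi$ meets the series, one of the multiplicities in Proposition~\ref{support} is non-zero.
\end{proof}

\section{The generic character identity}\label{sec:generic}

Fix $\bT'$ and recall that $\bL=Z_\bE(\bT')$ contains $\bG$. We compute the Deligne--Lusztig restriction of $\Pi$ from $G\times G'$ to $G\times T'$, and deduce Theorem~\ref{main}.

\subsection{The identity}
For each $F$-stable maximal torus $\bT\subset\bG$, define a function on $T\times T'$ by
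\begin{equation}\label{f}
f_\bT:=\sum_{\Gamma}\varepsilon(\Gamma)\sum_{\zeta\in\Irr(S_\Gamma)}\zeta .
\end{equation}
Here $\Gamma$ runs over the links stable under $(w_\bT,w_{\bT'})$, and $\varepsilon(\Gamma)$ is $1$ in rank $1$ and $\el(w_\bT)$ in rank $2$. The inner sum equals $|S_\Gamma|$ on the kernel of $T\times T'\to S_\Gamma$, and vanishes elsewhere. For $t\in T'$, let $\xi(\,\cdot\,,t)$ be the class function $R\big((f_\bT(\,\cdot\,,t))_\bT\big)$ on $G$.

Call $t\in T'$ \emph{general} if $\lambda(t)\ne1$ for every non-zero $\lambda\in X'$ which is a sum of at most three roots. The proof of the next lemma is a direct computation, given in Appendix~\ref{appA}.

\begin{lemma}\label{general}
If $t\in T'$ is general, then $\Pi(gt)=\varrho_\bL(g)+\xi(g,t)$ for all $g\in G$.
\end{lemma}

\begin{prop}\label{identity}
For all $g\in G$ and all $t\in T'$,
\begin{equation}\label{eq:identity}
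{}^*R_{\bT'}\big(\Pi(g\,\cdot\,)\big)(t)=\varrho_\bL(g)+\xi(g,t).
\end{equation}
\end{prop}

\begin{proof}
We first prove the identity over $\FF_{q^m}$ for large $m$, dropping $m$ from the notation. Fix $\pi\in\cE(G,s)$. Let $d(t)$ be the scalar product of $\pi$ with the difference of the two sides. By Corollary~\ref{series} and \eqref{f}, the function $d$ is a combination of the trivial character of $T'$ and characters of the form $\gamma(s)$. So it involves at most $193$ characters.

By the Cauchy--Schwarz inequality, $\max|d|^2$ is at most $193$ times the mean of $|d|^2$. If $d\ne0$, its support therefore has density at least $1/193$ in $T'$. But $d$ vanishes at general elements, by Lemma~\ref{general} and \eqref{resformula}. The other elements lie in a fixed proper closed subvariety of $\bT'$, so their density tends to $0$ as $m$ grows. Hence, for large $m$, we have $d=0$ for all $\pi$.

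Now fix $g=su\in G$ and $t\in T'$ over $\FF_q$. Let $m\equiv1$ modulo a sufficiently divisible integer. For each of the groups $Z_\bG(s)$, $Z_\bL(s)^\circ$ and $Z_\bE(st)^\circ$, the classes of rational maximal tori, the elements $w_\bS$ and the groups $W(\bS)^{F^m}$ are then independent of $m$. So are the stable links.

Expand both sides of \eqref{eq:identity} over $\FF_{q^m}$ in Green functions, using \eqref{charformula} and \eqref{resformula}. Multiply by the order of $Z_{\bG'}(t)^\circ(\FF_{q^m})$. By \S\ref{vary} and the trace formula, both sides become exponential sums in $m$. They agree for large $m$, hence for $m=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{lemma}\label{D4uniform}
The restriction $\varrho_\bL|_G$ is a combination of unipotent characters. For each $\bT$, the function ${}^*R_\bT(\varrho_\bL|_G)$ is the constant $\tr((w_\bT,w_{\bT'})\mid\sM_0)$.
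\end{lemma}

\begin{proof}
Average \eqref{eq:identity} over $t\in T'$. The left side becomes a combination of unipotent characters of $G$, by Corollary~\ref{series}. So does $\xi$, because a character of $S_\Gamma$ which is trivial on $T'$ is trivial. This proves the first claim, and shows that ${}^*R_\bT(\varrho_\bL|_G)$ is constant.

At a regular element of $T$ this function equals $\tr w_{\bT_E}$, by \S\ref{refl}(a). Regular elements exist over $\FF_{q^m}$ for large $m$. Interpolating the value at the identity, as in the last proof, gives the same constant for $m=1$. Now use \eqref{M0}.
\end{proof}

Applying ${}^*R_\bT$ to \eqref{eq:identity}, we get
\[
{}^*R_{\bT\times\bT'}\Pi=\tr\big((w_\bT,w_{\bT'})\mid\sM_0\big)+f_\bT .
\]
By \eqref{f}, the coefficient of $(\theta,\theta')$ on the right is the trace of $(w_\bT,w_{\bT'})$ on $\sM(\theta,\theta')$. This proves Theorem~\ref{main}.\qed

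\section{The decomposition of the minimal representation}\label{sec:decomp}

We now use the positivity of multiplicities to pass from Section~\ref{sec:generic} to irreducible representations.

\subsection{Proof of Theorem~\ref{thm:nonunip}}\label{nonunip}
Write $\sigma_\beta$ for the reflection in a root $\beta$. Since $\bG$ is adjoint, $W(s)$ is generated by the $\sigma_\beta$ with $\langle s,\beta^\vee\rangle=0$. The same holds for $\bG'$. For $s\ne0$ the group $W(s)$ has only factors of type $A$, so all members of $\cE(G,s)$ are uniform.

By Corollary~\ref{series}, we need only consider $z=(s,s')$ with $s'=\gamma(s)$ and $F$-stable orbit. Let $\mathcal C$ be the set of $w\in W\times W'w_{\bT'}$ with $qwz=z$. It is a coset of $W(s)\times W'(s')$. By Theorem~\ref{main}, the uniform projection of the part of $\Pi$ in the series of $z$ is
\begin{equation}\label{proj}
|\mathcal C|^{-1}\sum_{w\in\mathcal C}\tr\big(w\mid\sM(z)\big)\,R_w(z),
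\end{equation}
where $R_w(z)$ is the Deligne--Lusztig character for a torus of type $w$. The Jordan decomposition \cite[4.23]{L84} takes $R_w(z)$ to the character $R_w(1)$ of the dual centralizer, up to a sign independent of $w$.

\smallskip
\emph{Suppose that $W_1=1$.} Let $\beta$ be a root of $\bG'$ outside $\gamma(\Delta)$. Then $\beta^\vee\circ\gamma$ takes only the values $0,\pm1$ on $\Delta$, so it is zero or the coroot of a long root of $\bG$. Hence $W'(s')=W_1'\times W_2$, where $W'_1$ is the pointwise stabilizer of $\gamma(X)$.

No link of rank $1$ contributes to $\sM(z)$. The links of rank $2$ which contribute form a torsor under $W_2$. In types $C_3$ and $F_4$ this holds because $W'$ is transitive on $\Lambda_2$; in type $A_2$ it holds because $W$ is. Thus
\[
\sM(z)=\bigoplus_{\lambda\in\Irr W_2}\lambda\bx(1\bx\lambda).
\]
All factors have type $A$, and each summand is stable under $\mathcal C$. So the summand $\lambda$ contributes to \eqref{proj} a root of unity times $\pi(s,\lambda)\bx\pi'(s',1\bx\lambda)$. By positivity the root of unity is $1$.

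\smallskip
\emph{Suppose that $W_1\neq1$.} Then $z=(\alpha,\mu)\otimes x$, with $(\alpha,\mu)\in\Delta\times\Delta'$ and $qx=\pm x\ne0$. A short root pairs to $0$ or $\pm1$ with every coroot not proportional to its own. So $W_1$ and $W_1'$ are the stabilizers of $\alpha$ and $\mu$. Moreover $W_2=1$ unless $2x=0$, in which case $W_2=\langle\sigma_\alpha\rangle\cong\langle\sigma_\mu\rangle$.

Let $\mathsf N\subset\sM$ be the span of the links containing $(\alpha,\mu)$. The element $(\sigma_\alpha,\sigma_\mu)$ acts trivially on $\mathsf N$, and $\sM(z)=\mathsf N\bx\CC[W_2]$.

There is one link of rank $1$ in $\mathsf N$, and it spans a trivial module. The links of rank $2$ in $\mathsf N$ correspond to the set $D$ of the $a$ short roots $\mu'$ at $120^\circ$ from $\mu$. The generator of $W_1$ acts on $\CC[D]$ as \emph{minus} the involution $\mu'\mapsto-\mu-\mu'$. Hence
\[
\mathsf N=1\bx\big(1+\CC[D]^{\rm odd}\big)+\sgn\bx\CC[D]^{\rm even}.
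\]
The set $D$ is the vertex set of a segment, a rectangle or a cube, and the involution is the antipodal map. This gives the characters $\vartheta(\chi)$ in the split cases.

In the split cases $\mathcal C$ contains $(1,1)$ or $(\sigma_\alpha,\sigma_\mu)$; we take $(1,1)$ if $2x=0$.In Case $({}^2E_6)$ we multiply this element by $(1,-\sigma_\mu)$, which acts on $D$ as the involution. The terms $1$ and $\CC[D]^{\rm odd}$ then cancel, as in the table. The chosen element fixes the roots of $W_1\times W_1'$. So \eqref{proj} corresponds, up to one global sign, to
\[
\sum_{\chi,\lambda}R_{\chi\bx\lambda}\bx R_{\vartheta(\chi)\bx\lambda}.
\]
The sign is $+$ by positivity. The only family with more than one member that occurs here is the one containing $(2.1)$ and $(-.3)$, in Case $(E_8)$. Lemma~\ref{four} applies to it. A family with zero uniform projection does not occur, since its special almost character has positive coefficients.\qed

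\subsection{Restriction from $D_4$ to $G_2$}

\begin{lemma}\label{D4}
With $w'=w_{\bT'}$, we have
\[
\varrho_\bL|_G=\sv(w')\cdot1+R_{(1,1)}+\sr(w')\,R_{(1,r)}+\eta(w')\,R_{(1,\epsilon)}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{D4uniform} gives the first three terms. The remainder is a combination of $R_{(1,\epsilon)}$, $R_{(g_2,\epsilon)}$ and the two $R_{(g_3,\tau)}$ with $\tau\neq1$. Since $\Sh$ fixes $\varrho_\bL|_G$, \eqref{asai} shows that the remainder is $cR_{(1,\epsilon)}$ for some $c$.

By \S\ref{refl}(b),(c), $\varrho_\bL-\sv(w')$ is a character. Its restriction to $G$ therefore corresponds to a vector bundle $\cV$ on $\fS_3$. By \eqref{fourier}, $\tr(y\mid\cV_x)=0$ for $y\neq1$, and
\[
\dim\cV_1=1+2\sr(w')+c,\qquad\dim\cV_{g_2}=1-c,\qquad\dim\cV_{g_3}=1-\sr(w')+c .
\]
These numbers are non-negative, and the first is divisible by $6$. For $\sr(w')=2,0,-1$ this forces $c=1,-1,1$ respectively. That is, $c=\eta(w')$.
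\end{proof}

\subsection{Proof of Theorem~\ref{thm:unip}}
Let $\Pi_u$ be the left side of the theorem. By Corollary~\ref{series}, it is the unipotent part of $\Pi|_{G\times G'}$. Let $\#$ denote uniform projection in the $G'$-variable only. Extend $\chi\bx\chi'\mapsto R_\chi\bx R_{\chi'}$ to a linear map $R$. Averaging \eqref{eq:identity} over $t$ and using Lemma~\ref{D4}, we get
\begin{equation}\label{sharp}
\Pi_u^\#=R(\sM)+R_{(1,\epsilon)}\bx R_\eta .
\end{equation}
Put $\Pi^*:=A+\sum_m\rho_m\bx j(m)$. In Appendix~\ref{appB} we check that
\begin{equation}\label{candidate}
(\Pi^*)^\#=R(\sM)+R_{(1,\epsilon)}\bx R_\eta .
\end{equation}
Write $\Pi^*=\sum\pi\bx\Theta^*(\pi)$. Then $\Theta(\pi)$ and $\Theta^*(\pi)$ are characters with the same uniform projection, and we compare them one family of $G'$ at a time. They agree on families with one member, and on families which $\Theta^*(\pi)$ does not meet.

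On a family with four members they agree by Lemma~\ref{four}(b), with one exception to the hypothesis. In Case $(E_7)$, $\Theta^*(1)$ contains $2\,(2.1)+(21.-)+(-.3)$. But $\Theta(1)$ omits $\rho_4$, by Proposition~\ref{jacquet}(b), so they agree here as well. This proves the theorem outside Case $(E_8)$, since there $j(m)=0$ for the two non-real $\rho_m$.

It remains to treat $\pi=\rho_{(x,\tau)}$ and the family $\cM(\fS_4)$. Let $\cV$ and $\cV^*$ be the bundles on $\fS_4$ given by $\Theta(\pi)$ and $\Theta^*(\pi)$. They have the same scalar products \eqref{fourier} for all labels coming from $\Irr W'$.

The four such labels with $y=1$ show that the function $g\mapsto\dim\cV_g-\dim\cV^*_g$ is a multiple of the sign character. The bundle $\cV^*$ vanishes at the even permutation $(12)(34)$ and at the odd permutation $g_4$. So the multiple is $0$. Hence $\cV$ is supported on the class of $x$, and has the same rank as $\cV^*$.
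\begin{itemize}
\item If $x=1$, the five labels $(y,1)$ determine the character of $\cV_1$.
\item If $x=(12)$, the labels $(g_2,1)$ and $(g_2,\epsilon'')$ determine the traces of $(12)$ and $(34)$ on $\cV_x$. The label $((12)(34),1)$ determines the trace of $(12)(34)$.
\item If $x=g_3$, then $\cV_x$ is a character $\tau'$ of $\langle g_3\rangle$. The label $(g_3,1)$ gives $\tau'\in\{\tau,\bar\tau\}$.
\end{itemize}
Complex conjugation takes $\rho_{(g_3,\tau)}$ to $\rho_{(g_3,\bar\tau)}$, and likewise for $\rho'$. Since $\Pi$ is real, $\Pi_u$ is either $\Pi^*$ or the character in the theorem.

By \eqref{fourierinv} below, $\Pi^*$ has a non-zero scalar product with $R_{(g_3,\tau)}\bx R_{(g_3,\tau)}$ for $\tau\ne1$. By \eqref{asai}, this function is an eigenvector of $\Sh$ with eigenvalue $\tau(g_3)^{\pm2}\neq1$. As $\Sh$ is unitary and fixes $\Pi|_{G\times G'}$, we conclude that $\Pi_u\ne\Pi^*$.\qed

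\subsection{Proof of Corollary~\ref{cor}}
Parts (a) and (b) are read off from Theorems~\ref{thm:nonunip} and~\ref{thm:unip}. For (c), keep in Theorem~\ref{thm:unip} only the terms whose two factors lie in the principal series. By \eqref{M7}, \eqref{M8} and \eqref{M6}, the result is $\sM$.\qed

\subsection{The comparison with Ma--Qiu--Zou \cite{MQZ}}
In \cite[Theorem 1.3]{MQZ}, the $k$-th summand of the module at $\nu=1$ is induced from a subgroup containing a diagonal copy of the Weyl group of type $B_k$. In our situation the ranks are $k=0,1,2$. The summands $\sM_1$ and $\sM_2$ have the same shape as theirs, with diagonal copies of the automorphism groups of $A_1$ and $A_2$.

Two things are new. The term of rank $0$ is the reflection representation of $\bE$ instead of a linear character. It also comes with the extra term $R_{(1,\epsilon)}\bx R_\eta$ in \eqref{sharp}. Correspondingly, the cuspidal representation $\rho_{(1,\epsilon)}$ has the principal series representation $\eta$ in its lift in all split cases.

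As a check, in Case $(E_8)$ the terms of rank $0$, $1$ and $2$ in Theorem~\ref{main} contribute
\[
2(q+q^5+q^7+q^{11}),\quad(q^{12}-1)(q+q^3+2q^5+q^7+q^9),\quad(q^{12}-1)(q^{17}+q^{11}-q^9-q^3)
\]
to the degree. Their sum is $q+q^7+q^{11}+q^{13}+q^{17}+q^{19}+q^{23}+q^{29}=\Pi(1)$.

\appendix

\section{Explicit computation of $\Pi(gt)$}\label{appA}

We prove Lemma~\ref{general}. Let $g=su$ be the Jordan decomposition, and put
\[
\bZ:=Z_\bG(s),\qquad\mathbf H_0:=Z_\bL(s)^\circ,\qquad\mathbf H:=Z_\bE(st)^\circ .
\]
Choose an $F$-stable maximal torus $\bT\subset\bZ$, and let
\[
\Sigma:=\{(\alpha,\mu)\in\Delta\times\Delta'\mid\alpha(s)\mu(t)=1\}.
\]
Since $t$ is regular, $\mathbf H_0=Z_{\mathbf H}(\bT')$ is a Levi subgroup of $\mathbf H$, and $\Sigma$ is the set of roots of $\mathbf H$ outside it. By \S\ref{refl}(a) and \eqref{charformula}, we have to show that
\begin{equation}\label{goal}
\varrho_{\mathbf H}(u)-\varrho_{\mathbf H_0}(u)=\sum_{(\bT)\subset\bZ}\frac{Q_\bT^\bZ(u)}{|W_\bZ(\bT)^F|}\,f_\bT(s,t),
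\qquad
f_\bT(s,t)=\sum_{\Gamma\subset\Sigma\ \rm stable}\varepsilon(\Gamma)\,|S_\Gamma| .
\end{equation}
Because $t$ is general, $\alpha$ determines $\mu$ for $(\alpha,\mu)\in\Sigma$. So $|\Sigma|\le6$. If $\Sigma$ is empty, both sides of \eqref{goal} vanish.

\subsection{}
Suppose that $\Sigma=\{\pm(\alpha,\mu)\}$, and write $w_{\bT'}\mu=e\mu$ with $e=\pm1$. Then $\Sigma$ is a component of type $A_1$ of the root system of $\mathbf H$, since otherwise a second root would restrict to $\mu$. The image of $u$ in this factor is trivial. So the left side of \eqref{goal} is $q-e$. On the right, $f_\bT(s,t)=q-e$ for every $\bT$, so the sum is $q-e$ too.

\subsection{}
Suppose that $|\Sigma|>2$ and that only one pair $\pm\mu$ occurs in $\Sigma$. Define $e$ as before. If $|\Sigma|=6$, then $\mu(t)=1$ or $\mu(t)^3=1$, which is excluded. So $\Sigma=\{\pm(\alpha,\mu),\pm(\alpha',\mu)\}$, and $\beta:=\alpha-\alpha'$ is a root of $\bZ$. The only roots of $\bZ$ are $\pm\beta$. Otherwise $s$, and hence $\mu(t)$, would have order at most $3$.

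The $\mu$-weight space of $\bT'$ in the Lie algebra of $\mathbf H$ is an irreducible $\bZ$-module of dimension $2$. It is therefore the nilradical of a parabolic subalgebra of one simple factor. This factor is simply laced, so it has type $A_2$, and it is split exactly when $e=1$. The group $\mathbf H_0$ meets it in a Levi subgroup with roots $\pm\beta$. By \S\ref{refl}(b),(d), the left side of \eqref{goal} is
\[
(q+eq^2)-(e+q)=e(q^2-1)\quad\text{if }u=1,\qquad\qquad q-e\quad\text{if }u\neq1 .
\]

The group $\bZ$ has two classes of rational maximal tori, each with $|W_\bZ(\bT)^F|=2$. If $w_\bT\beta=-e\beta$, no link in $\Sigma$ is stable. If $w_\bT\beta=e\beta$, both are stable and $f_\bT(s,t)=2(q-e)$. For this torus, $Q^\bZ_\bT(u)$ is $1+eq$ if $u=1$, and $1$ otherwise. Since $(q-e)(1+eq)=e(q^2-1)$, \eqref{goal} holds.

\subsection{}
Finally, suppose that $\Sigma$ contains $(\alpha_1,\mu_1)$ and $(\alpha_2,\mu_2)$ with $\mu_1,\mu_2$ linearly independent. We may assume that $\alpha_1,\alpha_2$ form an angle of $120^\circ$. Every root of $\bG$ has the form $m\alpha_1+n\alpha_2$ with $|m|+|n|\le3$. Hence $s$ is regular, $u=1$, $\mathbf H_0=\bT_E$, and $\Sigma$ is the root system of $\mathbf H$.

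If $|\Sigma|=4$, then $\Sigma$ has type $A_1\times A_1$. A stable factor on which $w_{\bT_E}$ acts by $e$ contributes $q-e$ to each side of \eqref{goal}, and there are no other contributions.

If $|\Sigma|=6$, then $\Sigma$ also contains some $(\alpha_3,\mu_3)$ with $\alpha_1+\alpha_2+\alpha_3=0$. As $t$ is general, $\mu_1+\mu_2+\mu_3=0$. So $\Sigma$ is a link of rank $2$. The sum of the three roots $(\alpha_i,\mu_i)$ lies in $X''$, and has squared length at most $3$ by \eqref{lengths}. These roots are therefore not mutually orthogonal, and $\Sigma$ has type $A_2$.

Let $w:=w_\bT$, viewed as an automorphism of $\Sigma$. The Weyl group of $\Sigma$ is generated by the short reflections of $W$, so $e:=\el(w)$ is $1$ exactly when this factor is split. Now \eqref{goal} reads
\[
q+eq^2-\tr w=\sum_{\pm\alpha\,:\ w\alpha=e_\alpha\alpha}(q-e_\alpha)+e\det(q-w).
\]
The table verifies this for the six conjugacy classes of $w$.
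\[
\begin{array}{c|c|c|c|c}
w&e&\tr w&\sum(q-e_\alpha)&\det(q-w)\\ \hline
1&1&2&3(q-1)&(q-1)^2\\
\text{short reflection}&1&0&q+1&q^2-1\\
\text{order }3&1&-1&0&q^2+q+1\\
-1&-1&-2&3(q+1)&(q+1)^2\\
\text{long reflection}&-1&0&q-1&q^2-1\\
\text{order }6&-1&1&0&q^2-q+1
\end{array}
\]

\section{Explicit decomposition of $\sM$}\label{appB}

We prove \eqref{candidate}.

\subsection{}
Let $C^+$ and $C^-$ be the spaces of even and odd functions on $\Delta'$. The corresponding spaces for $\Delta$ are $1+\phi_{2,2}$ and $\phi_{2,1}+\es$. Hence
\[
\sM_1=(1+\phi_{2,2})\bx C^++(\phi_{2,1}+\es)\bx C^- .
\]

Fix $\gamma\in\Lambda_2$, and let $N\subset\widetilde W'$ be the stabilizer of $\gamma(\Delta)$. It maps onto $W=\Aut(\Delta)$. The pull-backs of $\sgn$ and $\phi_{2,2}$ to $N$ are the restrictions of $\eta$ and $\sr$. Put $P^+:=\Ind_N^{\widetilde W'}1$ and $P^-:=\Ind_N^{\widetilde W'}\el$. Since $\sM_2=\sum_\chi\chi\bx\Ind_N^{\widetilde W'}(\chi\el)$, the projection formula gives
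\[
\sM_2=1\bx P^-+\sgn\bx\eta P^-+\phi_{2,2}\bx\sr P^-+\el\bx P^++\es\bx\eta P^++\phi_{2,1}\bx\sr P^+ .
\]
In type $A_2$, let $o$ be the non-trivial character of the factor $\{\pm1\}$ of $\widetilde W'$, so that $\sv=\sr o$. The four modules are as follows.
\[
\begin{array}{c|c|c|c|c}
&C^+&C^-&P^+&P^-\\ \hline
A_2&1+\sr&\sr o+\eta o&1&o\\
C_3&(3.-)+(21.-)+(1.2)&(2.1)+(11.1)&(3.-)+(1.2)&(2.1)+(-.3)\\
F_4&1+\sr+\phi_9&\sv+\sv\sr&1+\phi_9+\eta\wedge^2\!\sv&\sv\sr+\sv\sr^\dagger
\end{array}
\]
In type $C_3$ we have $\sr=(21.-)$, and tensoring with $\eta$ transposes both partitions. Moreover
\[
\sr\,(2.1)=(2.1)+(11.1),\qquad\sr\,(1.2)=(1.2)+(1.11),\qquad\sr\,(-.3)=(-.21).
\]
In type $F_4$ we have $\sr\phi_9=\phi_9+\eta\phi_9$, $\sr\wedge^2\!\sv=\phi_{12}$ and $\sv\sr\sr^\dagger=\phi_{16}$.

\subsection{}
In the split cases, view $A$ as a character of $W\times W'$. Adding up $\sM_0$, $\sM_1$ and $\sM_2$, we find in Cases $(E_7)$ and $(E_8)$ respectively
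\begin{align}
\sM&=A+\phi_{2,1}\bx(1.11)+\es\bx\big((1.11)+(111.-)\big)+\phi_{2,2}\bx(-.21),\label{M7}\\
\sM&=A+\phi_{2,1}\bx(\phi_{12}+\eta\phi_9)+\es\bx(\eta\phi_9+\wedge^2\sv+\eta)\label{M8}\\
&\qquad+\phi_{2,2}\bx(\phi_{16}+\eta\sv)+\el\bx\eta\wedge^2\!\sv .\notag
\end{align}
In type $A_2$ we find
\begin{equation}\label{M6}
\sM=I\bx1+1\bx o+I'\bx(\sr+\sr o)+\sgn\bx\eta o+(\phi_{2,1}+\es)\bx\eta o+\es\bx\eta .
\end{equation}
In Case $(E_6)$ the character $o$ is trivial on $W'$, so this is $A+(\phi_{2,1}+2\es)\bx\eta$.

The characters $I$ and $I'$ are induced from parabolic subgroups, so $R_I=I$ and $R_{I'}=I'$. The second factors in $A$ are sums of characters that are alone in their families and of pairs as in Lemma~\ref{four}(a). Hence $R(A)=A$.

In the split cases, $j$ is restriction or induction of equivariant bundles. So it commutes with the Fourier transform, which is real and orthogonal. It follows that
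\begin{equation}\label{fourierinv}
\sum_m\rho_m\bx j(m)=\sum_mR_m\bx R_{j(m)},
\end{equation}
where $R_{j(m)}$ is the sum of the almost characters with the labels occurring in $j(m)$. The operation $\#$ keeps exactly those terms whose second label comes from $\Irr W'$. Note that induction from $\fS_3$ to $\fS_4$ sends
\[
1\mapsto[4]+[31],\qquad r\mapsto[31]+[22]+[211],\qquad\epsilon\mapsto[211]+[1111].
\]
By the labels in \S\ref{families}, the terms that are kept add up to $R(\sM-A)+R_{(1,\epsilon)}\bx R_\eta$. This is \eqref{candidate}.

\subsection{}
In Case $({}^2E_6)$ every $w_{\bT'}$ lies in $-W'$. Hence $R_{\chi o}=-R_\chi$, $R_1=1$ and $R_\eta=-\St$. By \eqref{M6},
\[
R(\sM)+R_{(1,\epsilon)}\bx R_\eta=(I-1)\bx1+\big(\St+R_{(1,1)}-R_{(1,\epsilon)}\big)\bx\St .
\]
By \eqref{fourier}, $R_{(1,1)}-R_{(1,\epsilon)}=\rho_{(g_2,1)}+\rho_{(g_2,\epsilon)}$. So the right side is $\Pi^*$, and \eqref{candidate} follows.

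\end{document}
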